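\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sw}{\mathfrak{sl}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\MJ}{M^J_{2,q}}
\newcommand{\nb}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\pol}{\tfrac12}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\vd}[2]{\frac{\delta #1}{\delta #2}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Difference Drinfeld-Sokolov reduction]{Drinfeld-Sokolov reduction
for difference operators: a short proof in the Virasoro case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel, Reshetikhin and Semenov-Tian-Shansky proved that exactly one
member of a natural family of classical $r$--matrices on $L\sw_2$ is
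compatible with the $q$--difference Drinfeld-Sokolov reduction, and
that the reduction then yields the $q$--Virasoro algebra. We read off
both statements from one $2\times2$ matrix, the infinitesimal gauge
variation of a companion matrix. The proof is self-contained, does not
require $q$ to be generic, and applies without change to the periodic
lattice.
\end{abstract}

\maketitle

\section{Introduction}

The classical Virasoro algebra is a Poisson algebra of functionals on
the space of operators $\pa^2+u(s)$. Drinfeld and Sokolov \cite{DS}
obtained it by hamiltonian reduction from a space of first order matrix
differential operators. Frenkel and Reshetikhin \cite{FR} found a
$q$--deformation of this algebra in the center of a quantum affine
algebra. Frenkel, Reshetikhin and Semenov-Tian-Shansky \cite{FRS} then
showed that the deformation also comes from a reduction. They start
from a family of Poisson structures on the loop group $LSL_2$, labelled
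by the Cartan part $(\phi_n)$ of a classical $r$--matrix. They set the
lower left matrix entry equal to $-1$ and divide by unipotent
$q$--gauge transformations. Their main result is that the Poisson
structure descends if and only if $\phi_n=(1+q^n)^{-1}$, and that the
outcome is the algebra of \cite{FR}.

The proof in \cite{FRS} computes the gradients of the four matrix
entries, then their ten Poisson brackets, and then the bracket of a
quadratic invariant with itself. The underlying Poisson properties are
taken from \cite{BD,RIMS}. Semenov-Tian-Shansky and Sevostyanov
\cite{SS} determined the $r$--matrix for a general semisimple group by
a short argument, which tests whether hamiltonian vector fields are
tangent to a Bruhat cell. They treat the reduced bracket separately,
using Dirac brackets and the Miura transformation. Choi and Suh
\cite{CS} have recently worked out the reduction for $SL_n$ and the
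distinguished $r$--matrix in detail, with explicit brackets of all
matrix entries. The lattice version of the reduced bracket has also
been derived from exchange algebras \cite{MS,Ma} and from
pseudo-difference operators \cite{IM}.

In this paper we prove the theorem of \cite{FRS} without computing the
bracket of the invariants from their gradients. Every hamiltonian
vector field is an infinitesimal gauge transformation. For the
constraint, the generator of this transformation is upper triangular,
and it is nilpotent exactly when $\phi_n=(1+q^n)^{-1}$. In that case
the flows of all invariant functionals preserve the constraint. But a
gauge transformation that preserves the constraint acts on the quotient
only through the lower left entry of its generator, and this action is
given by the $q$--Virasoro operator. The last fact involves no
$r$--matrix at all.

The only gradients that we compute in full are those of the constraint.
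We need no table of brackets, Bruhat decomposition, Dirac bracket or
Miura transformation. We also verify the Jacobi identity, covariance and
admissibility directly, so no result on Lie bialgebras or their doubles
is used. Since $q$ is arbitrary in our argument, it shows in addition
that the reduction is impossible if $q^n=-1$ for some $n$, and on
lattices of even length.

The ingredients have precedents. Lemma~\ref{ham} is a form of the
known fact that gauge orbits are Poisson submanifolds \cite{RIMS}. For
invariant functionals, a formula of this kind is the starting point of
the argument in \cite[Sect.~2.3]{SS}, which is the closest to ours.
Recovering the Virasoro algebra from the gauge transformations that
preserve a normal form is a classical idea in the differential case
\cite{DS,Po}. Mar\'{\i} Beffa and Wang \cite{MW} use it for a related
reduction on projective polygons, where they also identify the lowest
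components of the generator with the gradient of the hamiltonian. The
centrality of the constraint was noticed, by computation, in
\cite{FRS,Ma}. The proof of Proposition~\ref{poisson} is a condensed
form of standard arguments \cite{RIMS,LP,AKM}. Our contribution is to
combine these ideas so that the choice of the $r$--matrix and the
reduced bracket follow from the single formula \eqref{matrix}.

We fix notation in Sect.~2 and study gauge transformations in Sect.~3.
The Poisson structures are introduced in Sect.~4. The main theorem is
proved in Sect.~5, and Sect.~6 carries it over to the lattice.

\section{Preliminaries}

\subsection{Loops and functionals}

Let $K=\C((s))$ and $q\in\C^\times$. For $x\in K$ put
$x^\tau(s)=(\tau x)(s)=x(sq)$, and let $\int x$ be the constant term of
$x$. The pairing $\int xy$ is nondegenerate and $\tau$--invariant. We
write $x=\sum_m x_ms^{-m}$, so that $x_m=\int s^mx$.

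Let $E,H,F$ be the standard basis of $\sw_2$. We equip
$L\sw_2=\sw_2(K)$ with the form $\pair XY=\int\tr XY$, and write the
points of $LSL_2=SL_2(K)$ as
$$M=\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$
As in \cite{FRS}, a \emph{functional} on $LSL_2$ is a finite linear
combination of constants and expressions
\begin{equation}\label{fun}
\sum_{m_1+\dots+m_l=m}\gamma(m_1,\dots,m_l)\,x^{(1)}_{m_1}\cdots
x^{(l)}_{m_l},\qquad x^{(i)}\in\{a,b,c,d\},
\end{equation}
with arbitrary complex coefficients $\gamma$. We call $m$ the weight of
\eqref{fun}. At any given point such a sum has finitely many nonzero
terms. A functional $f$ has left and right gradients
$\nb f,\nb'f\in L\sw_2$, defined at the point $M$ by
$$df(\xi M)=\pair{\nb f}{\xi},\qquad df(M\xi)=\pair{\nb'f}{\xi},
\qquad \xi\in L\sw_2 .$$
They are related by $\nb'f=M^{-1}(\nb f)M$.

\subsection{The $q$--Virasoro algebra}

Let $\R$ be the ring of functionals of a single loop $t\in K$, defined
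in the same way. For $p\in\R$ define $\delta p/\delta t\in K$ by
$dp(\dot t)=\int\dot t\,\delta p/\delta t$.

Suppose that $q^n\ne-1$ for all $n$, so that $1+\tau$ is invertible on
$K$. The $q$--Virasoro bracket on $\R$ is
\begin{equation}\label{vir}
\{p_1,p_2\}=\int\vd{p_2}{t}\,P_t\Big(\vd{p_1}{t}\Big),\qquad
P_t(u)=t\,\frac{1-\tau}{1+\tau}(tu)+(\tau-\tau^{-1})u .
\end{equation}
Since $\delta t_m/\delta t=s^m$, the series $T(z)=\sum_m t_mz^{-m}$
satisfies
$$\{T(z),T(w)\}=\sum_{n\in\Z}\Big(\frac wz\Big)^n\frac{1-q^n}{1+q^n}\,
T(z)T(w)+\delta\Big(\frac{wq}{z}\Big)-\delta\Big(\frac{w}{zq}\Big),$$
where $\delta(x)=\sum_n x^n$. This is the form in which the bracket of
\cite{FR} appears in \cite{FRS}.

\section{$q$--gauge transformations}

\subsection{The quotient}

The group $LSL_2$ acts on itself by the $q$--gauge transformations
$k\cdot M=k^\tau Mk^{-1}$. Let $LN=\{1+xE\mid x\in K\}$, and let $\MJ$
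be the constraint surface $c=-1$. It is an affine space with
coordinates $a,d$, since $b=1-ad$ on it.

Denote by $S$ the ring of $LN$--invariant functionals, and by
$I\subset S$ the ideal of those that vanish on $\MJ$. Put
$$t=-(ac^\tau+cd^\tau),\qquad
C_t=\begin{pmatrix}t&1\\-1&0\end{pmatrix}.$$
On $\MJ$ we have $t=a+d^\tau$.

\begin{lem}\label{slice}
The coefficients $c_m$ and $t_m$ belong to $S$. The $LN$--orbit of a
point of $\MJ$ contains exactly one matrix of the form $C_t$. The
formula $\bar f(t)=f(C_t)$ defines an isomorphism $S/I\to\R$, and
$f=\bar f(t)$ on $\MJ$.
\end{lem}

\begin{proof}
The loops $c$ and $-t$ are the lower left entries of $M$ and $M^\tau
M$. The action of $LN$ multiplies these matrices on both sides by upper
unipotent matrices, which does not change that entry. On $\MJ$ the
element $1+xE$ sends $(a,d)$ to $(a-x^\tau,d+x)$, so exactly one $x$
makes $d$ vanish. Hence $f=\bar f(t)$ on $\MJ$, and $f\mapsto\bar f$
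has kernel $I$. It is onto, because $p\in\R$ is the image of
$p(-ac^\tau-cd^\tau)\in S$.
\end{proof}

\subsection{Transformations preserving the constraint}

An element $\xi\in L\sw_2$ generates the vector field
$\dot M=\xi^\tau M-M\xi$. For $\xi=eE+hH+yF$, its value at $C_t$ is
\begin{equation}\label{matrix}
\xi^\tau C_t-C_t\xi=\begin{pmatrix}
t(h^\tau-h)-e^\tau-y & h^\tau+h-te\\
ty^\tau+h^\tau+h & y^\tau+e\end{pmatrix}.
\end{equation}

\begin{lem}\label{key}
Put $u=y^\tau$. At the point $C_t$ we have $\dot c=tu+(1+\tau)h$. If
$\dot c=0$, then
$$\dot t=t(\tau-1)h+(\tau-\tau^{-1})u .$$
If, moreover, $1+\tau$ is invertible, then $\dot t=P_t(u)$.
\end{lem}

\begin{proof}
If $\dot c=0$, the vector \eqref{matrix} is tangent to $\MJ$, so
$\dot t=\dot a+\dot d^{\,\tau}$. The terms with $e$ cancel in this sum.
For the last claim substitute $h=-(1+\tau)^{-1}(tu)$.
\end{proof}

\section{Poisson structures}

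\subsection{The brackets}

For $A\in\sw_2$ put $A_n=As^{-n}$. The $r$--matrices considered in
\cite{FRS} are
\begin{equation}\label{r}
r=\sum_{n\in\Z}E_n\otimes F_{-n}
+\frac12\sum_{n\in\Z}\phi_nH_n\otimes H_{-n},\qquad \phi_n+\phi_{-n}=1 .
\end{equation}
Let $\phi$ be the operator on $K$ that multiplies the coefficient of
$s^n$ by $\phi_n$. It commutes with $\tau$, and its adjoint is
$\phi^*=1-\phi$. Pairing with the first factor of $r$ gives an operator
$r_+$ on $L\sw_2$. We put $r_-=-r_+^*=r_+-1$. Explicitly,
\begin{equation}\label{rpm}
\begin{aligned}
r_+(eE+hH+yF)&=(\phi h)H+yF,\\
r_-(eE+hH+yF)&=-eE-(\phi^*h)H .
\end{aligned}
\end{equation}
The operator $\rho=\pol(r_++r_-)$ is skew, and $r_\pm=\rho\pm\pol$.

There are two brackets on $LSL_2$. The Sklyanin bracket $\eta$ is
$$\{f,g\}_\eta=\pair{\rho\nb f}{\nb g}-\pair{\rho\nb'f}{\nb'g},$$
and the twisted bracket $\eta^q_*$, which is the one to be reduced, is
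\begin{equation}\label{br}
\begin{aligned}
\{f,g\}={}&\pair{\rho\nb f}{\nb g}+\pair{\rho\nb'f}{\nb'g}\\
&-\pair{\tau r_+\nb'f}{\nb g}+\pair{\tau r_+\nb'g}{\nb f}.
\end{aligned}
\end{equation}
Both take functionals to functionals. Indeed, if $f$ and $g$ have
weights $m$ and $m'$, the $n$th coefficient of an entry of a gradient
of $f$ is a functional of weight $m+n$. Thus each bracket is a sum over
$n$ of products of functionals of weights $m+n$ and $m'-n$, and is
again a combination of expressions \eqref{fun}.

\begin{rem}
The last two terms of \eqref{br} are given by the tensor obtained from
\eqref{r} by multiplying the $n$th summands by $q^n$. Hence the brackets
of the coefficients $a_m,b_m,c_m,d_m$ are exactly those of \cite{FRS}.
The modes are labelled there by $s^n$ rather than $s^{-n}$. We use the
labelling for which this bracket is covariant under
$M\mapsto k(sq)Mk(s)^{-1}$; with the other one, $q$ has to be inverted
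in the gauge action.
\end{rem}

\subsection{Hamiltonian vector fields}

Put $X_f=\tau^{-1}\nb f$, $Y_f=\nb'f$ and $Z_f=X_f-Y_f$. Then
\begin{equation}\label{df}
df(\alpha^\tau M-M\beta)=\pair{X_f}{\alpha}-\pair{Y_f}{\beta}.
\end{equation}
In particular, $\pair{Z_f}{\xi}$ is the derivative of $f$ along the
gauge transformation generated by $\xi$. Since
$Y_f=M^{-1}X_f^\tau M$, we have $\pair{X_f}{X_g}=\pair{Y_f}{Y_g}$.

\begin{lem}\label{ham}
We have $\{f,g\}=\pair{\xi_f}{Z_g}$, where
$$\xi_f=r_-X_f-r_+Y_f .$$
In other words, at each point the hamiltonian vector field
$\{f,\cdot\}$ is the infinitesimal gauge transformation generated by
$\xi_f$.
\end{lem}

\begin{proof}
Formula \eqref{br} reads
$$\{f,g\}=\pair{\rho X_f}{X_g}+\pair{\rho Y_f}{Y_g}
-\pair{r_+Y_f}{X_g}-\pair{r_-X_f}{Y_g}.$$
As $\pair{X_f}{X_g}=\pair{Y_f}{Y_g}$, we may replace the first $\rho$
by $r_-$ and the second by $r_+$. The result is
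$\pair{r_-X_f-r_+Y_f}{X_g-Y_g}$.
\end{proof}

Since $\xi_f=\rho Z_f-\pol(X_f+Y_f)$, we can also write
\begin{equation}\label{split}
\{f,g\}=\pair{\rho Z_f}{Z_g}+\pol\pair{X_f}{Y_g}-\pol\pair{Y_f}{X_g}.
\end{equation}

\subsection{Jacobi identity, covariance and admissibility}

The following facts hold for every $\phi$. They are quoted in
\cite{FRS} from the general theory, and we prove them for completeness.
Sect.~5 uses them only to know that $S$ is a Poisson algebra.

\begin{prop}\label{poisson}
{\rm(1)} The brackets $\eta$ and $\eta_*^q$ satisfy the Jacobi
identity.

{\rm(2)} $(LSL_2,\eta)$ is a Poisson-Lie group, and its $q$--gauge
action on $(LSL_2,\eta^q_*)$ is Poisson.

{\rm(3)} $S$ is closed under the bracket $\eta_*^q$.
\end{prop}

\begin{proof}
(1) Each bracket is a skew form with constant coefficients in the pairs
$(X_f,Y_f)$ and $(X_g,Y_g)$. It equals
$\pair{\alpha_f}{X_g}-\pair{\beta_f}{Y_g}$, where
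$(\alpha,\beta)=(\rho X,\rho Y)$ for $\eta$ and, by \eqref{split},
$(\alpha,\beta)=(\rho Z-\pol Y,\ \rho Z-\pol X)$ for $\eta^q_*$.

Take three functionals $f_1,f_2,f_3$ and fix a point. Let $\pa_i$ be
the vector field $\alpha_i^\tau M-M\beta_i$, where $\alpha_i,\beta_i$
are the values of $\alpha_{f_i},\beta_{f_i}$ at that point. By
\eqref{df}, the Leibniz rule and skew-symmetry, at that point
$\{f_1,\{f_2,f_3\}\}=\pa_1\pa_2f_3-\pa_1\pa_3f_2$. The cyclic sum is
therefore
\begin{equation}\label{jac}
\sum_{\rm cyc}[\pa_1,\pa_2]f_3=-\sum_{\rm cyc}\big(
\pair{[\alpha_1,\alpha_2]}{X_{f_3}}-\pair{[\beta_1,\beta_2]}{Y_{f_3}}\big).
\end{equation}

For triples $U,V,W$ of elements of $L\sw_2$, write $UVW$ for the
alternating sum of $\pair{[U_i,V_j]}{W_l}$ over the permutations
$(i,j,l)$ of $(1,2,3)$. This product is trilinear and symmetric, and
\eqref{jac} equals $-\pol(\alpha^2X-\beta^2Y)$. We have $X^3=Y^3$,
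because $Y=M^{-1}X^\tau M$.

Split $U=U_++U_0+U_-$ along $KE\oplus KH\oplus KF$, so that
$\rho U=-\pol U_++\rho U_0+\pol U_-$. A product of components vanishes
unless it has one factor from each summand. Hence $U^3=6U_+U_0U_-$. In
$(\rho U)^2U$ the two terms containing $\rho U_0$ cancel, leaving
$$(\rho U)^2U=-\pol U_+U_0U_-=-\tfrac1{12}U^3 .$$
For $\eta$ this gives $\alpha^2X-\beta^2Y=-\frac1{12}(X^3-Y^3)=0$. For
$\eta^q_*$ it gives
$$\alpha^2X-\beta^2Y=-\tfrac1{12}(X-Y)^3+\tfrac14(XY^2-X^2Y)
=-\tfrac1{12}(X^3-Y^3)=0 .$$

(2) Consider $f(k\cdot M)$, and take $X_f,Y_f,Z_f$ at the point
$k\cdot M$. As a function of $k$, it has left and right gradients $Z_f$
and $k^{-1}Z_fk$. So the $\eta$--bracket of $f(k\cdot M)$ and
$g(k\cdot M)$ in the variable $k$ is
\begin{equation}\label{ink}
\pair{\rho Z_f}{Z_g}-\pair{\rho(k^{-1}Z_fk)}{k^{-1}Z_gk}.
\end{equation}
As a function of $M$, it has $X=k^{-1}X_fk$ and $Y=k^{-1}Y_fk$. By
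\eqref{split}, the bracket in the variable $M$ is
\begin{equation}\label{inM}
\pair{\rho(k^{-1}Z_fk)}{k^{-1}Z_gk}+\pol\pair{X_f}{Y_g}-\pol\pair{Y_f}{X_g}.
\end{equation}
The sum of \eqref{ink} and \eqref{inM} is $\{f,g\}(k\cdot M)$, so the
action is Poisson. The same cancellation shows that multiplication is
Poisson for $\eta$, since the right gradient of $f(k_1k_2)$ in $k_1$
equals its left gradient in $k_2$.

(3) Let $f,g\in S$ and $k\in LN$. Then \eqref{inM} equals $\{f,g\}(M)$.
The matrices $Z_f,Z_g$ are orthogonal to $KE$, that is, upper
triangular. On such matrices $\pair{\rho\,\cdot}{\cdot}$ depends only
on the diagonal parts, which conjugation by $k$ preserves. Thus
\eqref{ink} vanishes, and $\{f,g\}(k\cdot M)=\{f,g\}(M)$.
\end{proof}

\section{The reduction}

\subsection{Two gauge generators}

We need the following partial information about $\xi_f$.

\begin{lem}\label{gen}
{\rm(1)} For $f=c_m$, the matrix $\xi_f$ is upper triangular, and its
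coefficient of $H$ is
$$h=\pol\,\tau^{-1}\big(1-(1+\tau)\phi\big)(s^mc).$$

{\rm(2)} For $f\in S$, the lower left entry $y$ of $\xi_f$ at the point
$C_t$ satisfies $y^\tau=\delta\bar f/\delta t$.
\end{lem}

\begin{proof}
(1) Since $c_m=\int s^m\tr EM$, its gradients are the traceless parts
of $s^mME$ and $s^mEM$:
$$\nb c_m=s^m(aE-\pol cH),\qquad \nb'c_m=s^m(dE+\pol cH).$$
By \eqref{rpm}, $\xi_f$ is upper triangular and
$h=\pol(\phi^*\tau^{-1}-\phi)(s^mc)$. Now use $\phi^*=1-\phi$.

(2) By \eqref{rpm}, $-y$ is the lower left entry of $\nb'f$. Hence
$\int xy=-df(C_t\,xE)$ for all $x\in K$. The vector $C_t\,xE$ has
$\dot a=\dot c=0$ and $\dot d=-x$. It is therefore tangent to $\MJ$,
with $\dot t=-x^\tau$, and $\int xy=\int x^\tau\,\delta\bar f/\delta t$.
\end{proof}

\subsection{The $r$--matrix and the reduced bracket}

The reduction is possible when the ideal of the constraint surface is
a Poisson ideal of $S$; this is property (iii) of \cite{FRS}. One may
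take this ideal to be $I$, or the ideal $I_0\subset I$ generated in $S$
by the elements $c_m+\delta_{m,0}$. We treat both.

\begin{thm}\label{main}
For any $q\in\C^\times$ and any $r$--matrix \eqref{r}, the following
conditions on the bracket $\eta^q_*$ are equivalent:
\begin{itemize}
\item[(a)] $I$ is a Poisson ideal of $S$;
\item[(b)] $I_0$ is a Poisson ideal of $S$;
\item[(c)] $(1+\tau)\phi=1$, that is, for all $n$ we have $q^n\neq-1$ and
$$\phi_n=\frac1{1+q^n}.$$
\end{itemize}
When they hold, the elements $c_m$ are central in $S$, and the reduced
bracket on $S/I\simeq\R$ is the $q$--Virasoro bracket \eqref{vir}.
\end{thm}

\begin{proof}
Assume (a) or (b). Then $\{c_m,c_n\}$ and $\{c_m,t_n\}$ vanish on
$\MJ$ for all $m,n$. Thus the gauge transformation generated by
$\xi_{c_m}$ has $\dot c=\dot t=0$ at the point $C_1$. By
Lemma~\ref{gen}(1) we may apply Lemma~\ref{key} with $u=0$ and $t=1$,
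which gives
\begin{equation}\label{two}
(1+\tau)h=0,\qquad(\tau-1)h=0 .
\end{equation}
So $h=0$. Since $c=-1$, this says that $1-(1+\tau)\phi$ annihilates
every $s^m$, which is (c).

Assume (c). By Lemma~\ref{gen}(1), $\xi_{c_m}$ lies in $KE$, the Lie
algebra of $LN$. Hence $\{c_m,f\}=0$ for all $f\in S$, and (b) follows
by the Leibniz rule.

The same equation says that for $f\in S$ the gauge transformation
generated by $\xi_f$ has $\dot c=0$. By Lemmas~\ref{key} and
\ref{gen}(2), at $C_t$ it has $\dot t=P_t(\delta\bar f/\delta t)$. Any
$g\in S$ equals $\bar g(t)$ on $\MJ$, so
$$\{f,g\}(C_t)=\int\vd{\bar g}{t}\,P_t\Big(\vd{\bar f}{t}\Big).$$
The right hand side vanishes for $g\in I$, which proves (a). It is also
the bracket \eqref{vir} of $\bar f$ and $\bar g$.
\end{proof}

\begin{rem}\label{first}
If $1+\tau$ is invertible, the first equation in \eqref{two} already
forces $h=0$. In that case (a)--(c) are also equivalent to the
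vanishing of all $\{c_m,c_n\}$ on $\MJ$. This is the first class
condition solved in \cite{FRS}, where $q$ is assumed generic.
\end{rem}

\subsection{The Miura transformation}

The Poisson property of the deformed Miura transformation
\cite{FR,FRS} is another consequence of Lemma~\ref{key}. Suppose that
$1+\tau$ is invertible. Give the invertible loops $\la$ the bracket for
which the hamiltonian vector field of a function $p$ is
\begin{equation}\label{heis}
\dot\la=\la\,\frac{1-\tau}{1+\tau}\Big(\la\,\vd{p}{\la}\Big).
\end{equation}

\begin{prop}\label{miura}
The map $\la\mapsto t=\la+(\la^{-1})^\tau$ is Poisson for the brackets
\eqref{heis} and \eqref{vir}.
\end{prop}

\begin{proof}
The last claim of Lemma~\ref{key} holds at every point of $\MJ$,
because $LN$ preserves $c$, $t$ and the lower left entry of $\xi$. We
apply it at
$M=\left(\begin{smallmatrix}\la&0\\-1&\la^{-1}\end{smallmatrix}\right)$,
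where $t=\la+(\la^{-1})^\tau$.

Let $p\in\R$, $u=\delta p/\delta t$ and $y=\tau^{-1}u$. By the chain
rule, $\la\,\delta p/\delta\la=\la u-\la^{-1}y$. The gauge
transformation generated by $hH+yF$ keeps $M$ lower triangular, with
$$\dot\la=\la(\tau-1)h,\qquad \dot c=\la u-\la^{-1}y+(1+\tau)h .$$
Choose $h$ so that $\dot c=0$. Then $\dot\la$ is the vector field
\eqref{heis}, and Lemma~\ref{key} gives $\dot t=P_t(u)$.
\end{proof}

\section{The periodic lattice}

The proofs above use only the following data: a commutative algebra
$K$ with an automorphism $\tau$; a $\tau$--invariant linear form $\int$
for which $\int xy$ is nondegenerate; and an operator $\phi$ that
commutes with $\tau$ and satisfies $\phi+\phi^*=1$. They therefore
apply to
$$K=\C^{\Z/N\Z},\qquad(\tau x)_n=x_{n+1},\qquad
\textstyle\int x=\sum_nx_n .$$
The functionals are now polynomials, the standard basis of $K$ replaces
the monomials $s^m$, and the constraints are $c_n+1$. The operators
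$\phi$ correspond to the lattice $r$--matrices of \cite[Sect.~6]{FRS}.

\begin{thm}
For odd $N$, the ideal $I$ is a Poisson ideal of $S$ if and only if
$\phi=\pol\sum_{j=0}^{N-1}(-1)^j\tau^j$. The reduced bracket is then
$$\{t_n,t_m\}=\varphi_{n-m}t_nt_m+\delta_{n,m+1}-\delta_{n+1,m},$$
where $\varphi_0=0$ and $\varphi_j=(-1)^j$ for $0<j<N$. For even $N$,
there is no $\phi$ for which $I$ is a Poisson ideal. The same holds for
$I_0$.
\end{thm}

\begin{proof}
By Theorem~\ref{main}, the condition is $(1+\tau)\phi=1$. For even $N$
it has no solution, since $1+\tau$ annihilates the sequence $(-1)^n$.
For odd $N$ its solution is the one stated. Then
$(1-\tau)/(1+\tau)=2\phi-1=\sum_j\varphi_j\tau^j$, and \eqref{vir}
gives the bracket.
\end{proof}

\begin{rem}
For even $N$ the constraints can still be made first class, as
observed in \cite{FRS}. So the invertibility of $1+\tau$ in
Remark~\ref{first} cannot be dropped. Compare the question about the
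length of the lattice in \cite[Sect.~2.4]{SS}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AKM} Alekseev, A., Kosmann-Schwarzbach, Y., Meinrenken, E.,
Quasi-Poisson manifolds, {\em Canad. J. Math.} {\bf 54} (2002), 3--29.

\bibitem{BD} Belavin, A.A., Drinfeld, V.G., Solutions of the classical
Yang-Baxter equation for simple Lie algebras, {\em Funct. Anal. Appl.}
{\bf 16} (1982), 159--180.

\bibitem{CS} Choi, D.J., Suh, U.R., Poisson structures of deformed
$W$--algebras and classical $W$--algebras in type $A$, Preprint
arXiv:2606.21150.

\bibitem{DS} Drinfeld, V.G., Sokolov, V.V., Lie algebras and equations
of Korteweg-de Vries type, {\em J. Sov. Math.} {\bf 30} (1985),
1975--2036.

\bibitem{FR} Frenkel, E., Reshetikhin, N., Quantum affine algebras and
deformations of the Virasoro and $\mathcal W$--algebras, {\em Comm.
Math. Phys.} {\bf 178} (1996), 237--264; q-alg/9505025.

\bibitem{FRS} Frenkel, E., Reshetikhin, N., Semenov-Tian-Shansky, M.A.,
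Drinfeld-Sokolov reduction for difference operators and deformations of
$\mathcal W$--algebras I. The case of Virasoro algebra, {\em Comm.
Math. Phys.} {\bf 192} (1998), 605--629; q-alg/9704011.

\bibitem{IM} Izosimov, A., Mar\'{\i} Beffa, G., What is a lattice
$W$--algebra?, arXiv:2206.14757.

\bibitem{LP} Li, L.-C., Parmentier, S., Nonlinear Poisson structures
and $r$--matrices, {\em Comm. Math. Phys.} {\bf 125} (1989), 545--563.

\bibitem{MW} Mar\'{\i} Beffa, G., Wang, J.P., Hamiltonian evolutions of
twisted polygons in $\mathbb{RP}^n$, {\em Nonlinearity} {\bf 26}
(2013), 2515--2551; arXiv:1207.6524.

\bibitem{Ma} Marshall, I., Poisson reduction of the space of polygons,
arXiv:1007.1952.

\bibitem{MS} Marshall, I., Semenov-Tian-Shansky, M., Poisson groups and
differential Galois theory of Schroedinger equation on the circle,
arXiv:0710.5456.

\bibitem{Po} Polyakov, A.M., Gauge transformations and diffeomorphisms,
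{\em Int. J. Mod. Phys.} {\bf A5} (1990), 833--842.

\bibitem{RIMS} Semenov-Tian-Shansky, M.A., Dressing transformations and
Poisson group actions, {\em Publ. RIMS} {\bf 21} (1985), 1237--1260.

\bibitem{SS} Semenov-Tian-Shansky, M.A., Sevostyanov, A.V.,
Drinfeld-Sokolov reduction for difference operators and deformations of
$\mathcal W$--algebras II. General semisimple case, {\em Comm. Math.
Phys.} {\bf 192} (1998), 631--647; q-alg/9702016.

\end{thebibliography}

\end{document}
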